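\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Welfare}{\mathsf{Welfare}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Combinatorial Auctions with Samples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Rubinstein and Singla (2026). For $m$ items and independent XOS buyers arriving in a fixed known order, $O(\eps^{-2}\log\frac{\log m}{\eps})$ samples suffice to compute, in polynomial time, item prices that earn a $1/2-\eps$ fraction of the expected optimal welfare. The resulting mechanism is universally truthful.

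The original proof learns a relaxation of median prices, using smoothed prices and a variant of swap regret. Our observation is that sale probabilities need not be controlled. Each item runs multiplicative weights over guesses of its contribution to the optimum, and picks the price at which selling and not selling are equally good for the average guess. The item learns from one bit per sample, and the analysis uses no concentration inequality.
\end{abstract}

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

In a combinatorial auction, a seller divides $m$ items among $n$ buyers who have private values for bundles. The seller wants high social welfare, and wants honest reporting to be in every buyer's interest. \emph{Sequential posted prices} take care of the second goal: the items carry fixed prices, and each buyer in turn purchases the bundle she likes best among what is left. The question is how much the seller must know about the buyers for such prices to achieve the first goal too.

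\paragraph{Known distributions.}
Suppose the valuations are XOS and are drawn independently from known distributions. Feldman, Gravin, and Lucier~\cite{FGL15} price each item at half of its expected contribution to the optimum and obtain half of the expected optimal welfare. No online rule does better, even with one item. But an expectation can be driven by events too rare to show up in the data, so these prices cannot be estimated from samples in general.

\paragraph{Unknown distributions.}
D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla~\cite{DKLRS24} turned to \emph{median prices}, at which every item sells with probability $1/2$, and obtained a $(2+\eps)$-approximation from polynomially many samples. Rubinstein and Singla~\cite{RS26} then reached the same factor in polynomial time with only $O(\log\log m)$ samples for constant $\eps$. They relax the median condition to one they call cut calibration, prove that it implies high welfare, and design an online learner that achieves it.

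\subsection{Our Results}

We reprove the main theorem of~\cite{RS26}, with the same approximation factor, sample bound, and oracle model.

\begin{theorem}[Main theorem; {\cite[Theorem 1.1]{RS26}}]\label{thm:main}
Let $\eps\in(0,1)$, and let $n$ buyers with independent XOS valuations over $m$ items arrive in a fixed known order. From
\[
  O\!\left(\eps^{-2}\log\frac{\log(m+2)}{\eps}\right)
\]
samples, one can compute in time $\poly(n,m,1/\eps)$ a random vector of item prices such that the resulting posted-price mechanism is universally truthful and has $\E[\ALG]\ge(1/2-\eps)\,\E[\OPT]$.
\end{theorem}

The proof combines the standard revenue-plus-utility bound (Section~\ref{sec:cert}), one run of multiplicative weights per item (Section~\ref{sec:learn}), and a symmetry argument that sets the scale (Section~\ref{sec:main}). It uses no outside results.

Several components of the proof in~\cite{RS26} disappear. We have no calibration error, and hence no argument converting calibration into welfare. We do not perturb prices, prove that sales are monotone in the price, or search for critical prices. We need no swap-regret reduction or stationary distribution, and neither Azuma's nor the Dvoretzky--Kiefer--Wolfowitz inequality. The mechanism is lighter as well: it simulates the auction once per training sample, where~\cite{RS26} runs a binary search of simulations for each item. The single-sample and random-order theorems of~\cite{RS26} are separate results, which we do not treat.

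\subsection{Further Related Work}

\noindent\textbf{Posted prices and samples.}
The overall plan of our mechanism comes from~\cite{RS26}: find a window of polynomial width, place a geometric grid in it, run one learner per item on a shared stream of samples, and post the prices of a random round. What is new here is the objective of the learner, its choice of price, and the treatment of the window. Lemma~\ref{lem:cert} is the argument of~\cite{FGL15}, variants of which appear in~\cite{DKLRS24,RS26}. Choosing a threshold to balance revenue against utility is familiar from prophet inequalities~\cite{SC84,KW12,DFKL17}. Without incentive constraints, one sample already gives a constant factor for XOS buyers~\cite{DKLRS24,CD26}.

\smallskip
\noindent\textbf{Online learning.}
Our potential argument is the usual analysis of multiplicative weights~\cite{LW94,AHK12}. Weighting a family of constraints and then playing an action that satisfies their average under every outcome is the method of Blackwell approachability~\cite{Bla56,ABH11} and of defensive forecasting~\cite{VTS05}. Deploying a random iterate is the standard online-to-batch conversion; see~\cite{CCG04}.

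\section{Model and Technical Overview}

\subsection{Model}\label{sec:model}

The set of items is $M$, with $|M|=m$. A valuation is XOS if it is a pointwise maximum of additive functions with nonnegative coefficients, called clauses. Buyers are numbered in order of arrival, and their profile $v=(v_1,\dots,v_n)$ is drawn from an unknown product distribution $D$ over XOS valuations. We write $\OPT(v)$ for the optimal welfare and take $\E[\OPT]$ to be finite.

Given prices $p\ge0$, buyer $i$ takes a subset $S$ of the remaining items that maximizes her utility $v_i(S)-\sum_{j\in S}p_j$. Ties follow any fixed rule under which a buyer whose valuation is identically zero takes nothing.\footnote{This is automatic at positive prices. It matters only when our mechanism posts the all-zero price vector, a case in which~\cite[Section 5]{RS26} also breaks ties toward the empty set.} Let $\Welfare(p,v)$ be the total value of the purchased bundles, and let $Y_j(p,v)\in\{0,1\}$ indicate that item $j$ is sold.

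For the analysis, fix for each $v$ an optimal allocation and, for each buyer, a clause that attains her value for her bundle. Let $a_{ij}(v)$ be the coefficient of $j$ in buyer $i$'s clause if $j$ is allocated to $i$, and $0$ otherwise. Then $v_i(S)\ge\sum_{j\in S}a_{ij}(v)$ for all $S$, and for each $j$ at most one $a_{ij}(v)$ is nonzero. The expected contributions
\[
  \mu_j:=\E\Big[\sum_i a_{ij}(v)\Big]
  \qquad\text{satisfy}\qquad
  \sum_j\mu_j=\E[\OPT].
\]

\paragraph{Oracle and sample access.}
A sample is an independent profile drawn from $D$. As in~\cite{RS26}, sampled valuations answer value queries and tie-broken demand queries, so we can simulate posted prices on a sample.

\subsection{Technical Overview}

\paragraph{Idea 1: serve every guess of $\mu_j$.}
The argument of~\cite{FGL15} credits item $j$ with its price $p$ if it sells and with $(\mu_j-p)_+$ if it does not. We want this credit to average about $\mu_j/2$. We cannot learn $\mu_j$, but we can ask for one sequence of prices that works for every value $x$ that $\mu_j$ might take.

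\paragraph{Idea 2: make the sale irrelevant.}
Put $r=\min\{p/x,1\}$. Measured as a fraction of the guess $x$, the credit is at least $r$ if the item sells and equals $1-r$ if it does not. Given weights on the guesses, choose $p$ so that the weighted average of $r$ is $1/2$. Then the average guess gets $1/2$ \emph{whether or not the item sells}, so we need to know nothing about how demand responds to prices. Multiplicative weights converts this into a guarantee of nearly $1/2$ for every guess, on average over time. With $N$ guesses it takes $O(\eps^{-2}\log N)$ rounds.

\paragraph{Idea 3: the top guess covers the tail.}
Let $H$ be the sum of the largest bundle values in $O(1/\eps)$ samples. We only use guesses between $H/\poly(m,1/\eps)$ and $H$, so $N$ is logarithmic in $m$. Smaller contributions are negligible. For larger ones, note that a sale rarely brings in a noticeable fraction of $H$. The top guess must therefore earn its credit from rounds in which the item stays unsold, and those rounds are at least as good for any $\mu_j\ge H$.

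\section{The Welfare Certificate}\label{sec:cert}

For a contribution $x\ge0$, a price $p\ge0$, and a sale indicator $y\in\{0,1\}$, define the \emph{certificate}
\[
  c(x,p,y):=p\,y+(x-p)_+\,(1-y).
\]
It is nonnegative and nondecreasing in $x$, and $c(hx,hp,y)=h\,c(x,p,y)$ for $h>0$.

\begin{lemma}[Revenue plus utility; after~\cite{FGL15}]\label{lem:cert}
For every fixed price vector $p\ge0$,
\[
  \E\big[\Welfare(p,v)\big]\ \ge\ \sum_j\E\big[c(\mu_j,p_j,Y_j(p,v))\big].
\]
\end{lemma}

\begin{proof}
Let $q_j:=\E[Y_j(p,v)]$. Welfare is revenue plus utility, and the expected revenue is $\sum_jp_jq_j$. So it suffices to show that the expected total utility is at least $\sum_j(1-q_j)(\mu_j-p_j)_+$.

Let $R_i$ be the set of items left when buyer $i$ arrives. Draw an independent profile $v'\sim D$ and put $b_{ij}:=a_{ij}(v_i,v'_{-i})$. Buyer $i$ could take $\{j\in R_i:b_{ij}>p_j\}$, so her utility is at least $\sum_j\1\{j\in R_i\}(b_{ij}-p_j)_+$. The set $R_i$ is determined by $v_1,\dots,v_{i-1}$ and is therefore independent of $b_{ij}$, which has the law of $a_{ij}(v)$. Also $\Prb[j\in R_i]\ge1-q_j$. The expected total utility is thus at least
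\[
  \sum_j(1-q_j)\,\E\Big[\sum_i\big(a_{ij}(v)-p_j\big)_+\Big]
  =\sum_j(1-q_j)\,\E\Big[\Big(\sum_ia_{ij}(v)-p_j\Big)_+\Big]
  \ge\sum_j(1-q_j)(\mu_j-p_j)_+ .
\]
The equality holds because at most one $a_{ij}(v)$ is nonzero for each $j$. The inequality is Jensen's.
\end{proof}

\section{Learning a Price for Every Guess}\label{sec:learn}

This section concerns one item and involves no randomness. In round $t$, a learner names a price $z_t\in(0,1]$ and then sees an arbitrary bit $y_t$. Given $\eta\in(0,1/8]$ and $\delta\in(0,1)$, set
\begin{equation}\label{eq:NT}
  N:=1+\big\lceil\eta^{-1}\ln(1/\delta)\big\rceil,
  \qquad
  T:=\big\lceil\eta^{-2}\ln N\big\rceil .
\end{equation}

\begin{theorem}[Learning one price]\label{thm:learn}
For every sequence of bits and every $x\in[\delta,1]$, the deterministic learner below satisfies
\[
  \frac1T\sum_{t=1}^Tc(x,z_t,y_t)\ \ge\ \Big(\frac12-4\eta\Big)x .
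\]
\end{theorem}

\paragraph{The learner.}
The set of guesses is $G:=\{(1-\eta)^r:0\le r<N\}$, so $\min G\le\delta$. Each guess $x\in G$ starts with weight $w_1(x)=1$. In round $t$, write
\[
  W_t:=\sum_{x\in G}w_t(x),
  \qquad
  F_t(z):=\frac1{W_t}\sum_{x\in G}w_t(x)\min\{z/x,1\},
\]
and do the following.
\begin{enumerate}[leftmargin=2em]
  \item Name the smallest $z_t\in\{1,\,1-\eta,\,(1-\eta)^2,\dots\}$ with $F_t(z_t)\ge1/2$. It exists because $F_t(1)=1$, while $F_t(z)<1/2$ for $z<\frac12\min G$.
  \item On seeing $y_t$, give each guess $x\in G$ the score
  \[
    g_t(x):=
    \begin{cases}
      \min\{z_t/x,1\} & \text{if }y_t=1,\\
      1-\min\{z_t/x,1\} & \text{if }y_t=0,
    \end{cases}
  \]
  and set $w_{t+1}(x):=w_t(x)\,(1-\eta g_t(x))$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
By the minimality of $z_t$,
\[
  \tfrac12>F_t\big((1-\eta)z_t\big)\ge(1-\eta)F_t(z_t)\ge F_t(z_t)-\eta .
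\]
The weighted average of the scores in round $t$ is either $F_t(z_t)$ or $1-F_t(z_t)$, so it is at least $\frac12-\eta$ for both values of $y_t$. Hence $W_{t+1}\le W_t\big(1-\eta(\frac12-\eta)\big)$. The scores lie in $[0,1]$, and $e^{-u-u^2}\le1-u\le e^{-u}$ for $u\in[0,\frac12]$. So for every $x\in G$,
\[
  \exp\Big(-\eta\sum_tg_t(x)-\eta^2T\Big)
  \ \le\ w_{T+1}(x)\ \le\ W_{T+1}
  \ \le\ N\exp\Big(-\eta T\big(\tfrac12-\eta\big)\Big).
\]
Taking logarithms and using $\ln N\le\eta^2T$ gives $\frac1T\sum_tg_t(x)\ge\frac12-3\eta$.

Now let $x\in[\delta,1]$, and choose $x'\in G$ with $(1-\eta)x\le x'\le x$. By the definition of the score, $c(x,z_t,y_t)\ge c(x',z_t,y_t)\ge x'g_t(x')$. The average over $t$ is therefore at least $(\frac12-3\eta)(1-\eta)x\ge(\frac12-4\eta)x$.
\end{proof}

\section{Completing the Main Theorem}\label{sec:main}

It remains to choose the unit in which the learners measure prices. Let $A(v):=\max_iv_i(M)$, and note that $A(v)\le\OPT(v)$.

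\begin{lemma}[Scale]\label{lem:scale}
Let $H$ be the sum of $A$ over $k$ samples, let $v\sim D$ be independent of these samples, and put $\rho(v):=2A(v)/(A(v)+H)$, with $0/0:=0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
  \item $\E[H]\le k\,\E[\OPT]$ and $\E[\rho(v)]\le2/k$.
  \item If an item with price $zH$, where $z\in[0,1]$, is sold on profile $v$, then $z\le\rho(v)$.
\end{enumerate}
\end{lemma}

The short proof is in Section~\ref{sec:scale}.

\subsection{Proof of Theorem~\ref{thm:main}}

Set $k:=\lceil7/\eps\rceil$, $\eta:=1/k$, and $\delta:=\eta^2/m$, and define $N$ and $T$ by~\eqref{eq:NT}. The mechanism is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{The mechanism for Theorem~\ref{thm:main}}\label{alg:main}
\begin{enumerate}[leftmargin=2em]
  \item Draw $k$ samples and let $H$ be the sum of their values of $A$. Start a copy of the learner of Section~\ref{sec:learn} for each item.
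  \item For $t=1,\dots,T$:
  \begin{enumerate}[label=(\alph*),leftmargin=2em]
    \item Each learner $j$ names $z_{j,t}$. Let $P_t$ be the price vector with entries $P_{j,t}:=Hz_{j,t}$.
    \item Draw a new sample $v^t$ and simulate the prices $P_t$ on it. Show learner $j$ the bit $Y_{j,t}:=Y_j(P_t,v^t)$.
  \end{enumerate}
  \item Pick $t\in\{1,\dots,T\}$ uniformly at random and post $P_t$ to the real buyers.
\end{enumerate}
\end{algorithm}

\paragraph{From welfare to certificates.}
Define
\[
  C_j:=\frac1T\sum_{t=1}^Tc(\mu_j,P_{j,t},Y_{j,t}),
  \qquad
  \bar\rho:=\frac1T\sum_{t=1}^T\rho(v^t).
\]
The vector $P_t$ is independent of both $v^t$ and the real profile, so it has the same expected welfare on either. Applying Lemma~\ref{lem:cert} conditionally on $P_t$ and averaging over $t$ gives
\begin{equation}\label{eq:batch}
  \E[\ALG]=\frac1T\sum_{t=1}^T\E\big[\Welfare(P_t,v^t)\big]\ \ge\ \sum_j\E[C_j].
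\end{equation}

\paragraph{The certificate of one item.}
We claim that for every item $j$ and every outcome of the samples,
\begin{equation}\label{eq:item}
  C_j\ \ge\ \Big(\frac12-4\eta-\bar\rho\Big)\mu_j-\delta H .
\end{equation}
If $\mu_j<\delta H$, the right side is negative and there is nothing to prove. If $\delta H\le\mu_j<H$, apply Theorem~\ref{thm:learn} with $x=\mu_j/H$ and multiply by $H$. Finally, suppose $\mu_j\ge H$, which includes the case $H=0$. Then in every round,
\[
  c(\mu_j,Hz_{j,t},Y_{j,t})
  \ \ge\ \mu_j(1-z_{j,t})(1-Y_{j,t})
  \ =\ \mu_j\big(c(1,z_{j,t},Y_{j,t})-z_{j,t}Y_{j,t}\big),
\]
and $z_{j,t}Y_{j,t}\le\rho(v^t)$ by Lemma~\ref{lem:scale}(ii). Averaging over $t$ and applying Theorem~\ref{thm:learn} with $x=1$ proves~\eqref{eq:item}.

\paragraph{Summing over items.}
By Lemma~\ref{lem:scale}(i), $\E[\bar\rho]\le2\eta$ and $m\delta\,\E[H]\le\eta\,\E[\OPT]$. Since $\sum_j\mu_j=\E[\OPT]$, \eqref{eq:batch} and~\eqref{eq:item} yield
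\[
  \E[\ALG]\ \ge\ \Big(\frac12-7\eta\Big)\E[\OPT]\ \ge\ \Big(\frac12-\eps\Big)\E[\OPT].
\]

\paragraph{Samples, incentives, and running time.}
We have $N=O(k\log(mk))$, so the number of samples is $k+T=O\big(\eps^{-2}\log\frac{\log(m+2)}{\eps}\big)$.

For any fixed samples and choice of round, a buyer's report affects neither the prices nor the set of items offered to her, and she receives a best bundle according to that report. The mechanism is therefore universally truthful.

Training makes $kn$ value queries and $Tn$ demand queries. In each round, a learner finds its price by evaluating $F_t$ at $O(N+k)$ powers of $1-1/k$. Each weight is a product of at most $T$ rationals with $O((N+k)\log k)$ bits, so all of this can be done exactly in time $\poly(n,m,1/\eps)$. \qed

\subsection{Proof of the scale lemma}\label{sec:scale}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
(i) The bound on $\E[H]$ follows from $A\le\OPT$. The quantity $A(v)+H$ is a sum of $k+1$ independent, identically distributed nonnegative terms. Their shares of the sum add up to at most $1$, so by symmetry each share has expectation at most $1/(k+1)$. Since $\rho(v)$ is twice one such share, $\E[\rho(v)]\le2/k$.

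(ii) The buyer who takes the item has nonnegative utility, so $zH\le A(v)$. Her valuation is not identically zero, so $A(v)>0$. Adding $zA(v)\le A(v)$ to the first inequality gives $z\,(A(v)+H)\le2A(v)$, that is, $z\le\rho(v)$.
\end{proof}

\end{document}
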